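\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}

\newtheorem{theoremm}{Theorem}
\renewcommand{\thetheoremm}{\Alph{theoremm}}
\newtheorem{corr}[theoremm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remk}{Remark}

\begin{document}

\title{On the asymmetry of almost all oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an oriented matroid of rank $r$ on $n$ elements. We say that $M$ is asymmetric if the only signed permutations preserving it are $\pm 1$. We prove that almost all uniform oriented matroids are asymmetric throughout the range $3 \leqs r \leqs n-3$, which is the largest possible. In each fixed rank $r \geqs 3$, we prove the same for simple oriented matroids and for realisable uniform ones. In particular, almost all pseudoline arrangements, and almost all order types of points in general position in $\mathbb{R}^d$ with $d \geqs 2$, have no symmetry. These statements hold for isomorphism classes as well as for labelled objects. As an application, we show that the mean number of extreme points of an unlabelled abstract order type in dimension $d$ tends to $2d$. This was left open by Goaoc and Welzl, even for $d=2$.
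\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A recurring theme in combinatorial enumeration is that a typical large structure has no non-trivial automorphism. This is classical for graphs \cite{ER}, and it was proved for convex polyhedra by Bender and Wormald \cite{BW}. For matroids it was conjectured by Mayhew, Newman, Welsh and Whittle \cite{MNWW}. Towards this conjecture, Pendavingh and van der Pol \cite{PP} proved that almost all sparse paving matroids are asymmetric, and that the automorphism group of almost every matroid is trivial or generated by a transposition.

In this paper we study the corresponding problem for oriented matroids. The results just mentioned do not apply here. Indeed, the matroid underlying a uniform oriented matroid is preserved by every permutation.

Let $W$ be the group of signed permutations of $E = \{1, \ldots, n\}$, so $|W| = 2^nn!$. It acts on the oriented matroids on $E$ by relabelling and reorientation. The stabiliser $\Aut(M)$ of $M$ always contains $-1$, and we call $M$ \emph{asymmetric} if $\Aut(M) = \{\pm 1\}$. We write
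\[
\R(n,r) \subseteq \U(n,r) \subseteq \Si(n,r)
\]
for the sets of realisable uniform, uniform, and simple oriented matroids of rank $r \geqs 2$ on $E$, where \emph{simple} means that there are no loops or parallel elements. For example, the $W$-orbits on $\Si(n,3)$ are the isomorphism classes of arrangements of $n$ pseudolines in the projective plane, other than the pencil \cite[Chapter 6]{OM}.

If $\C$ is one of these sets, let ${\rm fpr}(\tau,\C)$ be the proportion of its members fixed by $\tau \in W$ and set
\[
\e(\C) = \sum_{\tau \ne \pm 1}{\rm fpr}(\tau,\C) = \frac{1}{|\C|}\sum_{M \in \C}\left(|\Aut(M)|-2\right).
\]
By the orbit-counting lemma, the number of $W$-orbits on $\C$ is
\begin{equation}\label{e:orb}
(2+\e(\C))\frac{|\C|}{2^nn!}.
\end{equation}
Moreover, $|\Aut(M)| \leqs 2(|\Aut(M)|-2)$ unless $M$ is asymmetric. So the proportion of members of $\C$ that fail to be asymmetric is at most $\e(\C)$, and so is the proportion of orbits. The problem is therefore to show that $\e(\C) \to 0$.

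Earlier work on symmetries of oriented matroids concerns the groups that can occur. These were determined in rank $3$ by Miyata \cite{Miy}, and for planar point sets by Goaoc and Welzl \cite{GW}. The latter authors deduce that a planar order type has at least $(n-1)!$ labellings, which determines the ratio of the labelled and unlabelled counts up to a factor of $n$. We are not aware of an earlier proof that $\e(\C) \to 0$ in any rank. Our first theorem deals with fixed rank.

\begin{theoremm}\label{t:fixed}
Fix $r \geqs 3$ and let $\C$ be $\Si(n,r)$ or $\U(n,r)$. Then
\[
\e(\C) = O\big(n^{-1/(r-1)}\log^2 n\big).
\]
\end{theoremm}

For uniform oriented matroids, we can allow the rank to vary arbitrarily with $n$.

\begin{theoremm}\label{t:all}
As $n \to \infty$, we have
\[
\max_{3 \leqs r \leqs n-3}\e(\U(n,r)) \to 0.
\]
\end{theoremm}

The range of $r$ cannot be enlarged, since $\Aut(M)$ is transitive on $E$ when $M$ is uniform of rank or corank at most $2$. In fixed rank, the realisable oriented matroids form a vanishing proportion of $\U(n,r)$, so they need a separate argument.

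\begin{theoremm}\label{t:real}
Fix $r \geqs 3$. Then $\e(\R(n,r)) = O(n^{2-r})$.
\end{theoremm}

In view of \eqref{e:orb}, in each of these theorems the number of classes up to relabelling and reorientation is $(1+o(1))|\C|/(2^{n-1}n!)$.

The standard way to prove such results is to compare an upper bound on the number of objects fixed by $\tau$ with a lower bound on $|\C|$. But the estimate $|\U(n,r)| = 2^{\Theta(n^{r-1})}$ in \cite[Section 7.4]{OM} is too coarse for this, since an involution can only be expected to halve the exponent. One might instead try to destroy a symmetry by mutations, but these are badly behaved in general \cite{GK}.

Our method is as follows. Suppose $\tau \in \Aut(M)$ interchanges $v$ and $a$. We slide $v$ along the line joining it to $a$ until the two are infinitesimally close. This does not change the bases containing $a$, and the information that is lost can be recovered from $\tau$. There are many choices for $v$. On the other hand, a typical oriented matroid has few infinitesimally close pairs, so there are few ways to reverse the operation. Most of the work lies in making the last statement precise and in bounding the number of possibilities for $\tau$.

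An \emph{abstract order type} in dimension $d$ is an acyclic uniform oriented matroid of rank $d+1$. Goaoc and Welzl \cite{GW} showed that a labelled abstract order type has $2d+o(1)$ extreme points on average. For unlabelled abstract order types in the plane they obtained only the upper bound $10+o(1)$, and Rote \cite{Rote} notes that convergence to $4$ has not been proved. We settle this in every dimension.

\begin{corr}\label{c:hull}
Fix $d \geqs 2$. Almost all unlabelled abstract order types on $n$ points in dimension $d$ have no non-trivial symmetry, and their mean number of extreme points is
\[
2d + O\big(n^{-1/d}\log^2 n\big).
\]
This holds whether or not an order type is identified with its mirror image.
\end{corr}

\begin{remk}
We expect the error terms above to be far from optimal. Also, we do not treat non-uniform oriented matroids of unbounded rank. In that setting our estimates do not exclude automorphisms that move boundedly many elements, and for these there are too few choices for $v$.
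\end{remk}

\noindent \textbf{Notation.} For $\tau \in W$, we write $\bar\tau$ for the induced permutation of $E$. Orbits, fixed elements and moved elements always refer to this action on $E$. The flat spanned by $X \subseteq E$ is $\la X \ra$. Logarithms are natural unless a base is shown.

\section{Preliminaries}\label{s:prel}

\subsection{Chirotopes}

Our reference is \cite{OM}. An oriented matroid of rank $r$ on $E$ is a pair $\pm\chi$ of chirotopes $E^r \to \{0,\pm 1\}$. From now on we regard $\R(n,r)$, $\U(n,r)$ and $\Si(n,r)$ as sets of chirotopes. This does not affect $\e$, so $\e(\C)|\C|$ is the number of pairs $(\chi,\tau)$ with $\chi \in \C$ and $\pm 1 \ne \tau \in \Aut(\chi)$. We call these \emph{symmetric pairs}.

We extend $\chi$ to $\pm E$ by making it odd in each argument. Then $\tau \in \Aut(\chi)$ means that $\chi\circ\tau = \pm\chi$, and we call this sign the \emph{sign of} $\tau$. Sets appearing as arguments of $\chi$ carry some fixed order. We write $\chi \sm U$ for the deletion of $U$, and $\chi/X = \chi(X,\cdot)$ for the contraction of an independent set $X$. Recall that every chirotope of rank $2$ is realised by vectors in the plane. Recall also that $\chi(\cdot,B) = \pm\chi(\cdot,B')$ if the $(r-1)$-sets $B$ and $B'$ span the same hyperplane.

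Given $a_1, \ldots, a_k \in E$, the \emph{lexicographic extension} by $p = [a_1, \ldots, a_k]$ is defined by taking $\chi(p,B)$ to be the first non-zero term of $\chi(a_1,B), \ldots, \chi(a_k,B)$, or $0$ if there is none. By a theorem of Las Vergnas, this is a chirotope \cite[Section 7.2]{OM}. If the $a_i$ form a basis, then $p$ lies on no hyperplane spanned by elements of $E$ and we call the extension \emph{free}.

\subsection{Automorphisms}

\begin{lem}\label{l:rigid}
Let $\chi \in \Si(n,r)$ with $r \geqs 3$, and let $\tau \in \Aut(\chi)$.
\begin{itemize}
\item[(i)] If $\tau(b) = b$ for all $b$ in a basis $B$, then $\tau = 1$. Hence $|\Aut(\chi)| \leqs (2n)^r$.
\item[(ii)] If $\bar\tau$ fixes each element of a connected set $F$ of rank $r$, then $\tau = \pm 1$. In particular, if $\chi$ is uniform and $\tau \ne \pm 1$, then $\bar\tau$ fixes at most $r$ elements.
\end{itemize}
\end{lem}

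\begin{proof}
In (i) we have $\chi\circ\tau = \chi$. Let $X \subset B$ with $|X| = r-2$ and realise $\chi/X$ in the plane. Then $\tau$ permutes the rays spanned by the non-zero vectors $\pm e$ and preserves their cyclic order. It fixes the ray of an element of $B \sm X$, so it fixes every ray. Therefore $\bar\tau e \in \la X,e\ra$ for all $e \in E$.

Given $e \notin B$, choose $b \in B$ so that $B' = (B \sm \{b\}) \cup \{e\}$ is a basis. As $X$ ranges over the $(r-2)$-subsets of $B \sm \{b\}$, the sets $X \cup \{e\}$ are subsets of $B'$ with intersection $\{e\}$. Hence $\bar\tau e \in \la e \ra = \{e\}$, and $\tau(e) = e$ because $\chi(B') \ne 0$.

For (ii), let $F^{-} = \{e \in F : \tau(e) = -e\}$. For each basis $B \subseteq F$, the sign of $\tau$ is $(-1)^{|B \cap F^{-}|}$. If $\emptyset \ne F^{-} \ne F$, then some circuit in $F$ contains elements $e \in F^{-}$ and $f \notin F^{-}$. This gives two bases in $F$ that differ by exchanging $e$ and $f$, which is a contradiction. So (i) applies to $\tau$ or $-\tau$. Finally, if $\chi$ is uniform then any $r+1$ elements form a connected set of rank $r$.
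\end{proof}

\begin{lem}\label{l:recover}
Let $\tau \in \Aut(\chi)$, let $O$ be the $\bar\tau$-orbit of $a \in E$ and assume $\chi \sm O$ has rank $r$. Then $\chi$ is determined by $\tau$, $a$, $\chi \sm O$ and $\chi/a$.
\end{lem}

\begin{proof}
The sign of $\tau$ can be read off from $\chi \sm O$, and every $r$-set meeting $O$ is mapped to a set containing $a$ by a power of $\bar\tau$.
\end{proof}

\subsection{Enumeration}

We need two known estimates. The first \cite[Corollary 7.4.3]{OM} is
\begin{equation}\label{e:rank3}
|\U(n,3)| \leqs 2^{O(n^2)}.
\end{equation}
The second, due to Goodman and Pollack \cite{GP} and Alon \cite{Alon}, states that for fixed $r \geqs 2$,
\begin{equation}\label{e:real}
|\R(n,r)| = n^{((r-1)^2+o(1))n}.
\end{equation}

\begin{lem}\label{l:ext}
Fix $s \geqs 2$. A chirotope of rank $s$ on at most $n$ elements has at most $(4n+1)^{n^{s-2}}$ single-element extensions of rank $s$. Consequently, a set of size at most $n$ carries at most $\exp(O(n^{s-1}\log n))$ oriented matroids of rank at most $s$.
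\end{lem}

\begin{proof}
An extension is determined by its contractions by the independent $(s-2)$-sets of old elements. Each of these has rank $2$, so the new element is the zero vector, or lies on one of at most $2n$ rays, or in one of at most $2n$ open sectors. For the second claim we add the elements one at a time. Here we note that there is only one extension that raises the rank, and at most $3$ others if the rank is at most $1$.
\end{proof}

The next bound uses the sets of constant sum of Graham and Sloane \cite{GS}. Related constructions in fixed rank appear in \cite[Section 7.4]{OM} and \cite{BFS}.

\begin{lem}\label{l:lower}
If $n \geqs r \geqs 3$, then $\log_2|\U(n,r)| \geqs \binom{n}{r}/(3n\sqrt{r})$.
\end{lem}

\begin{proof}
The sum of a random $r$-subset of $E$ has variance at most $rn^2/12$. By Chebyshev's inequality, there is an integer $q$ such that the family $\mathcal{Z}$ of $r$-sets with sum $q$ has at least $\binom{n}{r}/(3n\sqrt{r})$ members. Consider the vectors
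\[
(1,i,\ldots,i^{r-2},i^r-qi^{r-1}), \quad i \in E.
\]
The determinant indexed by $B$ is a Vandermonde determinant multiplied by $\sum_{i \in B}i-q$, so it vanishes precisely when $B \in \mathcal{Z}$. Take the signs of these determinants and replace the zeros by arbitrary signs. By \cite[Theorem 3.6.2]{OM}, the resulting alternating function is a uniform chirotope provided that both signs occur among the terms of each three-term Grassmann--Pl\"ucker relation.

Two members of $\mathcal{Z}$ cannot share exactly $r-1$ elements, so at most one term of such a relation vanishes for our vectors. The other terms sum to zero and their signs have not been altered. So all $2^{|\mathcal{Z}|}$ choices give chirotopes.
\end{proof}

\begin{lem}\label{l:glue}
Fix $r \geqs 3$ and let $N(n)$ be $|\Si(n,r)|$ or $|\U(n,r)|$. Then $N(n)$ is non-decreasing, and there is a constant $c>0$ such that
\[
N(n-k) \leqs 2N(n)\exp(-ck^{r-1}) \quad \mbox{for $r \leqs k \leqs n-r$.}
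\]
\end{lem}

\begin{proof}
Free extensions give the first claim. Now let $\chi$ be counted by $N(n-k)$ and let $\psi$ be uniform of rank $r$ on $k$ further elements. Starting from the direct sum of $\chi$ and $\psi$, make a free extension and contract the new element, and do this $r$ times. Each step truncates the underlying matroid and does not change the oriented matroid on any non-spanning subset. So the result has rank $r$ and restricts to $\pm\chi$ and $\pm\psi$. It is simple, and it is uniform if $\chi$ is uniform. Hence $N(n) \geqs N(n-k)|\U(k,r)|/2$ and we apply Lemma \ref{l:lower}.
\end{proof}

\subsection{Shadows}\label{ss:shadow}

For distinct $v,a \in E$, we say that $v$ is a \emph{shadow} of $a$ in $\chi$ if
\[
\chi(v,B) = \chi(a,B) \;\; \mbox{whenever $B \subseteq E \sm \{v\}$ and $\chi(a,B) \ne 0$.}
\]
This property is inherited by restrictions of rank $r$ containing $v$ and $a$. Let $t(\chi)$ be the number of elements that have a shadow. For uniform chirotopes, shadows correspond to the inseparable pairs of \cite[Section 7.8]{OM}, and part (iii) below is well known.

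\begin{lem}\label{l:shadow}
Let $\chi \in \Si(n,r)$ with $r \geqs 2$.
\begin{itemize}
\item[(i)] Each element has at most $2r$ shadows.
\item[(ii)] If $\chi \sm v$ has rank $r$, then $v$ is a shadow of at most $r$ elements.
\item[(iii)] If $\chi$ is uniform and $n \geqs r+2$, then the shadow relation is symmetric and each element has at most $2$ shadows.
\end{itemize}
\end{lem}

\begin{proof}
Let $X \cup \{a\}$ be independent, where $a \notin X$ and $|X| = r-2$. If $x,y \notin \la X,a\ra$ are distinct shadows of $a$, then
\[
\chi(a,y,X) = \chi(x,y,X) = -\chi(y,x,X) = -\chi(a,x,X) \ne 0.
\]
So at most two shadows of $a$ lie outside $\la X,a \ra$. A basis containing $a$ provides $r-1$ such hyperplanes with intersection $\{a\}$, and (i) follows. In (iii) symmetry is clear, and we can choose $X$ to avoid $a$ and any three other elements.

If (ii) fails, then $v$ is a shadow of every element of some circuit. Take distinct $x,y,z$ in this circuit. There is an $(r-2)$-set $X \subseteq E \sm \{v\}$ that forms a basis with any two of them. Writing $\psi = \chi/X$, we have $\psi(x,y) = \psi(v,y) = \psi(z,y)$, and likewise for each permutation of $x,y,z$. Therefore
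\[
\psi(x,y) = \psi(z,y) = -\psi(y,z) = -\psi(x,z) = \psi(z,x) = \psi(y,x),
\]
which is absurd.
\end{proof}

Let $a_1, \ldots, a_k,v \in E$ be distinct. To \emph{slide $v$ towards} $(a_1, \ldots, a_k)$, we extend $\chi$ by $p = [a_1, \ldots, a_k,v]$, delete $v$ and rename $p$ as $v$. By definition, the resulting chirotope $\chi'$ has the following properties.
\begin{itemize}
\item[(S1)] Every basis of $\chi$ is a basis of $\chi'$. So if $\chi$ is simple or uniform, then so is $\chi'$.
\item[(S2)] $\chi'$ and $\chi$ agree on every $r$-set that avoids $v$ or contains all the $a_i$.
\item[(S3)] $v$ is a shadow of $a_1$ in $\chi'$. If $k \geqs 2$, then it is a shadow of $a_2$ in $\chi'/a_1$.
\end{itemize}

\section{Proof of Theorem \ref{t:fixed}}\label{s:fixed}

Fix $r \geqs 3$, let $\C(n)$ be $\Si(n,r)$ or $\U(n,r)$ and set $N(n) = |\C(n)|$. In this section $n$ is large and constants may depend on $r$. Put
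\[
m = \lceil n/\log^2 n \rceil
\]
and call a quantity \emph{negligible} if it is $O(N(n)/n)$. By Lemma \ref{l:lower}, $\log N(n) = \Omega(n^{r-1})$.

\subsection{Exceptional chirotopes}

We say that $\chi \in \C(n)$ is \emph{fragile} if there is a set $U$ with $|U| \leqs 2m$ such that $\chi \sm U$ is disconnected or has rank less than $r$.

\begin{lem}\label{l:fragile}
The number of fragile chirotopes is at most $\exp(O(n^{r-1}/\log n))$.
\end{lem}

\begin{proof}
Here $\chi \sm U$ is a direct sum of two oriented matroids of rank less than $r$, one of which may be empty. There are at most $3^n$ choices for their ground sets. By Lemma \ref{l:ext}, there are then at most $\exp(O(n^{r-2}\log n))$ choices for the summands and $\exp(O(mn^{r-2}\log n))$ ways to add the elements of $U$.
\end{proof}

Call an orbit \emph{long} if it has more than $r$ elements. For $n-r \leqs j \leqs n$, let $\D(j)$ be the set of $\chi \in \C(j)$ such that at least $m$ elements lie in long orbits of $\Aut(\chi)$.

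\begin{lem}\label{l:long}
We have $|\D(j)| \leqs N(n)\exp(-\Omega(m^{r-1}))$.
\end{lem}

\begin{proof}
Let $\chi \in \D(j)$ and $k = \lceil m/(2r) \rceil$. If $\Delta$ is a long orbit, then $\lfloor (|\Delta|-1)/r \rfloor \geqs |\Delta|/(2r)$. So there is a $k$-set $S$ containing a proportion less than $1/r$ of every orbit. For any $r$-set $B$ and a random $\gamma \in \Aut(\chi)$, the expected size of $\bar\gamma B \cap S$ is less than $1$. Hence some image of $B$ avoids $S$. It follows that $\chi \sm S$ has rank $r$, and that $\chi$ is determined by $S$, $\chi \sm S$ and a set of generators for $\Aut(\chi)$ together with their signs.

By Lemma \ref{l:rigid}(i), $O(\log n)$ generators suffice. Therefore
\[
|\D(j)| \leqs \exp(O(n\log^2 n))N(j-k)
\]
and the result follows from Lemma \ref{l:glue}.
\end{proof}

\begin{lem}\label{l:few}
We have $\sum_{\chi \in \C(n)}t(\chi) = O(n^{1-1/(r-1)}N(n))$.
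\end{lem}

\begin{proof}
Set $k = \lceil n^{1-1/(r-1)} \rceil$. By Lemma \ref{l:fragile}, it suffices to show that the number of non-fragile $\chi$ with $t(\chi) \geqs 12rk$ is negligible. For such a chirotope, join two elements if one is a shadow of the other. This graph has at least $6rk$ edges, and its degrees are at most $3r$ by Lemma \ref{l:shadow}. So there are $k$ disjoint pairs $(v_i,a_i)$ with $v_i$ a shadow of $a_i$. Let $\chi_i = \chi \sm \{v_1, \ldots, v_i\}$, which has rank $r$ since $k \leqs 2m$.

We claim that $\chi_{i-1}$ is determined by $\chi_i$ and $\chi_{i-1}/a_i$. Let $B$ be an $(r-1)$-set of elements of $\chi_i$. If $B$ is dependent, then $\chi(v_i,B) = 0$. If $\chi(a_i,B) \ne 0$, then $\chi(v_i,B) = \chi(a_i,B)$. Otherwise, $B$ spans a hyperplane of $\chi_i$ with a basis $B'$ containing $a_i$. Then $\chi(\cdot,B) = \pm\chi(\cdot,B')$, where the sign is visible in $\chi_i$, and $\chi(v_i,B')$ is given by $\chi_{i-1}/a_i$. This proves the claim.

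Now $\chi_{i-1}/a_i$ is an extension of $\chi_i/a_i$ of rank $r-1$. By Lemmas \ref{l:ext} and \ref{l:glue}, the number of possibilities for $\chi$ is at most
\[
n^{2k}(4n+1)^{kn^{r-3}}N(n-k) \leqs N(n)\exp\big(O(kn^{r-3}\log n)-ck^{r-1}\big).
\]
This is negligible because $k^{r-2} \geqs n^{r-3+1/(r-1)}$.
\end{proof}

\subsection{Counting symmetric pairs}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
The bounds in Lemmas \ref{l:fragile} and \ref{l:long} remain negligible when multiplied by $|W|$. So it suffices to bound the number $P$ of symmetric pairs $(\chi,\tau)$ such that $\chi$ is neither fragile nor in $\D(n)$.

For such a pair, $\bar\tau$ moves more than $2m$ elements by Lemma \ref{l:rigid}(ii), and fewer than $m$ of them lie in long $\bar\tau$-orbits. So there are at least $mP$ triples $(\chi,\tau,a)$ in which the $\bar\tau$-orbit $O$ of $a$ satisfies $2 \leqs |O| \leqs r$. We bound the number of these triples in two cases, identifying $E \sm O$ with $\{1, \ldots, n-|O|\}$ in order.

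\medskip
\noindent \emph{Case 1. $\chi \sm O \in \D(n-|O|)$}
\medskip

There are at most $n|W|$ choices for $(\tau,a)$, and at most $\exp(O(n^{r-2}\log n))$ for $\chi/a$ by Lemma \ref{l:ext}. By Lemmas \ref{l:recover} and \ref{l:long}, the number of triples is at most
\[
N(n)\exp\big(O(n^{r-2}\log n)-\Omega(m^{r-1})\big),
\]
which is negligible.

\medskip
\noindent \emph{Case 2. $\chi \sm O \notin \D(n-|O|)$}
\medskip

Since $\chi$ is not fragile, $\chi \sm O$ has a basis avoiding the long orbits of $\Aut(\chi \sm O)$. So Lemma \ref{l:rigid}(i) gives
\begin{equation}\label{e:small}
|\Aut(\chi \sm O)| \leqs (2r)^r.
\end{equation}
Write $O = \{a,v_1, \ldots, v_{\ell}\}$ with $v_i = \bar\tau^ia$, and slide $v_1, \ldots, v_{\ell}$ towards $a$ in turn. By (S1) and (S2), we obtain $\chi' \in \C(n)$ with $\chi' \sm O = \chi \sm O$ and $\chi'/a = \chi/a$.

We claim that a given $\chi'$ arises from $O(t(\chi'))$ triples. By (S3), $v_i$ is a shadow of $a$ in $\chi' \sm \{v_{i+1}, \ldots, v_{\ell}\}$, which is simple of rank $r$. So there are at most $t(\chi')$ choices for $a$. There are fewer than $r$ choices for $\ell$, and Lemma \ref{l:shadow}(i) leaves at most $2r$ choices for each of $v_{\ell}, \ldots, v_1$ in turn. By \eqref{e:small}, there are at most $(2r)^r$ possibilities for $\tau$ outside $O$, and there are at most $2^rr!$ on $O$. Lemma \ref{l:recover} now determines $\chi$, and the claim follows.

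Combining the two cases with Lemma \ref{l:few}, we get $mP = O(n^{1-1/(r-1)}N(n))$, as required.
\end{proof}

\subsection{Abstract order types}

The following proof combines Theorem \ref{t:fixed} with the averaging over reorientations used in \cite{GW}.

\begin{proof}[Proof of Corollary \ref{c:hull}]
Set $r = d+1$ and $\e = \e(\U(n,r))$. Let $\mathcal{A}$ be the set of acyclic members of $\U(n,r)$ and let $h(\chi)$ be the number of extreme points of $\chi \in \mathcal{A}$. For every $\chi \in \U(n,r)$, exactly
\[
T(n,r) = 2\sum_{i=0}^{r-1}\binom{n-1}{i}
\]
of the $2^n$ reorientations are acyclic \cite[Section 4.6]{OM}. A given element $e$ is extreme in $2T(n-1,r-1)$ of them, namely two for each acyclic reorientation of $\chi/e$. So in every reorientation class, the mean of $h$ over the acyclic members is
\[
h_0 = 2nT(n-1,r-1)/T(n,r) = 2d+O(1/n).
\]

The uniform distribution on unlabelled order types corresponds to weighting $\chi \in \mathcal{A}$ by the order $w(\chi)$ of the stabiliser in $S_n$ of $\chi$, or of $\pm\chi$ if mirror images are identified. In both cases
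\[
0 \leqs w(\chi)-1 \leqs |\Aut(\chi)|-2,
\]
and the right hand side is constant on reorientation classes. Therefore
\[
\sum_{\chi \in \mathcal{A}}(w(\chi)-1) \leqs \e|\mathcal{A}|, \qquad \sum_{\chi \in \mathcal{A}}(w(\chi)-1)h(\chi) \leqs \e h_0|\mathcal{A}|.
\]
So a proportion at most $2\e$ of the unlabelled order types have $w>1$, and the weighted mean of $h$ is $h_0(1+O(\e))$. Now apply Theorem \ref{t:fixed}.
\end{proof}

\section{Proof of Theorem \ref{t:all}}\label{s:all}

Duality commutes with the action of $W$, so we may assume $r \leqs n/2$. We will show that
\begin{equation}\label{e:large}
\e(\U(n,r)) = O(r^{-1/2}\log r) \quad \mbox{for $r_0 \leqs r \leqs n/2$,}
\end{equation}
where $r_0$ is sufficiently large. In this section all constants are absolute. Since Theorem \ref{t:fixed} covers any finite set of ranks, \eqref{e:large} implies Theorem \ref{t:all}.

Put $N = |\U(n,r)|$ and $\Lambda = \binom{n}{r}/n$. By Lemma \ref{l:lower} and the bound $\binom{n}{r} \geqs \binom{n}{5}$,
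\begin{equation}\label{e:N}
\log_2 N \geqs \Lambda/(3\sqrt{r}) = \Omega(n^{7/2}).
\end{equation}

\subsection{An entropy bound}

Shearer's lemma \cite{CGFS} states that if $\F$ is a set of functions on a finite set, and each point of that set lies in at least $k$ of the subsets $A_1, \ldots, A_{\ell}$, then $|\F|^k \leqs \prod_i|\F_i|$, where $\F_i$ is the set of restrictions of members of $\F$ to $A_i$. We apply it to contractions, as Bansal, Pendavingh and van der Pol \cite{BPP} did for matroids.

For a family $\E$ of $r$-sets, let $\theta(\E)$ be the proportion of $(r-3)$-subsets of $E$ that are contained in a member of $\E$.

\begin{lem}\label{l:entropy}
There is a positive integer $K = O(\sqrt{r})$ with the following property. Let $\F \subseteq \U(n,r)$ and suppose $\theta(\E) \leqs 1/K$. Assume that for each $r$-set $B$, one of the following holds as $\chi$ ranges over $\F$:
\begin{itemize}
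\item[(a)] $\chi(B)$ is a function of $\chi(B')$ for some $B' \in \E$;
\item[(b)] $\chi(B)$ is a function of $\chi/X$ for each of at least $K\binom{r}{3}$ different $(r-3)$-sets $X$.
\end{itemize}
Then $|\F| \leqs N^{1/4}$.
\end{lem}

\begin{proof}
For an $(r-3)$-set $X$, let $A_X$ be the family of $r$-sets $B$ such that $\chi(B)$ is a function of $\chi/X$ on $\F$. By \eqref{e:rank3}, the members of $\F$ have at most $2^{O(n^2)}$ restrictions to $A_X$. List each $A_X$ once, and a further $K$ times if $X$ lies in a member of $\E$. Then every $r$-set is covered at least $K\binom{r}{3}$ times. Since
\[
\binom{n}{r-3}\binom{n-r+3}{3} = \binom{n}{r}\binom{r}{3}
\]
and $r \leqs n/2$, Shearer's lemma gives $\log_2|\F| \leqs C\Lambda(1/K+\theta(\E))$ for a constant $C$ independent of $K$. Take $K = \lceil 24C\sqrt{r}\rceil$ and use \eqref{e:N}.
\end{proof}

We fix this value of $K$. The next lemma will be used to bound $\theta(\E)$.

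\begin{lem}\label{l:tail}
Let $(x_1,y_1), \ldots, (x_s,y_s)$ be disjoint pairs in $E$ and let $X$ be a uniformly random $(r-3)$-subset of $E$.
\begin{itemize}
\item[(i)] The probability that at most $6$ indices $i$ satisfy $x_i \in X$, $y_i \notin X$ is $O(\sqrt{r}e^{-sr/(8n)})$.
\item[(ii)] The probability that at most $6$ indices $i$ satisfy $x_i,y_i \notin X$ is $O(\sqrt{r}e^{-s/8})$.
\end{itemize}
\end{lem}

\begin{proof}
Form a set by including each element independently with probability $(r-3)/n$. Its size is $r-3$ with probability $\Omega(r^{-1/2})$, and conditioned on this event it is distributed as $X$. Without the conditioning, the number $Z$ of relevant indices is binomial, with mean $\mu \geqs sr/(4n)$ in (i) and $\mu \geqs s/4$ in (ii). Finally, $\mathbb{P}(Z \leqs 6) \leqs 2^6\,\mathbb{E}(2^{-Z}) \leqs 2^6e^{-\mu/2}$.
\end{proof}

\subsection{Exceptional chirotopes}

\begin{lem}\label{l:few2}
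We have $\sum_{\chi \in \U(n,r)}t(\chi) = O(Nnr^{-1}\log r)$.
\end{lem}

\begin{proof}
Set $s = \lceil 16nr^{-1}\log r \rceil$. If $t(\chi) \geqs 6s$, then Lemma \ref{l:shadow}(iii) yields $s$ disjoint pairs $(v_i,a_i)$ with $v_i$ a shadow of $a_i$. Fix these pairs, in at most $n^n$ ways, and let $\F$ be the set of $\chi$ in which each $v_i$ is a shadow of $a_i$.

Let $\E$ consist of the $r$-sets $B$ such that no index $i$ satisfies $v_i \in B$, $a_i \notin B$. Any $r$-set is transformed into a member of $\E$ by replacing $v_i$ with $a_i$ for each such index, and this preserves the value of $\chi$. So condition (a) of Lemma \ref{l:entropy} always holds. An $(r-3)$-subset of a member of $\E$ has at most $3$ such indices, so $\theta(\E) = O(r^{-3/2})$ by Lemma \ref{l:tail}(i). Hence $|\F| \leqs N^{1/4}$ and the sum is at most $6sN+n^{n+1}N^{1/4}$. Now use \eqref{e:N}.
\end{proof}

Call a $2$-subset $U$ of $E$ \emph{heavy} for $\chi$ if $|\Aut(\chi \sm U)| \geqs 2K$, and set $L = \lceil r/20 \rceil$.

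\begin{lem}\label{l:heavy}
At most $N^{1/2}$ chirotopes in $\U(n,r)$ have $L$ pairwise disjoint heavy sets.
\end{lem}

\begin{proof}
Given such a chirotope, record disjoint heavy sets $U_1, \ldots, U_L$. For each $j$, record automorphisms $\gamma_{j,1}, \ldots, \gamma_{j,K}$ of $\chi \sm U_j$ that are distinct modulo $\pm 1$, together with their signs. By \eqref{e:N}, the number of possible records is at most
\[
n^{2L}(2^{n+1}n!)^{KL} \leqs \exp(O(n^{5/2}\log n)) \leqs N^{1/4}.
\]
Let $\F \ne \emptyset$ be the set of chirotopes with a given record. It suffices to show that $|\F| \leqs N^{1/4}$.

Let $\E_1$ be the family of $r$-sets meeting every $U_j$. Let $\E_2$ be the family of $r$-sets $B$ such that, for some $j$ and some $\gamma = \gamma_{j,i}^{-1}\gamma_{j,i'}$ with $i \ne i'$, we have
\[
B \cap U_j = \emptyset \;\; \mbox{and} \;\; |\bar\gamma B \sm B| \leqs 3.
\]
Set $\E = \E_1 \cup \E_2$. Members of $\E$ satisfy condition (a) of Lemma \ref{l:entropy}. If $B \notin \E$, then $B$ avoids some $U_j$, and no two of the $K$ sets $\bar\gamma_{j,i}B$ have an $(r-3)$-subset in common. The value of $\chi$ on any one of these sets determines $\chi(B)$, so (b) holds.

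It remains to bound $\theta(\E)$. An $(r-3)$-subset of a member of $\E_1$ avoids at most $3$ of the $U_j$, so $\theta(\E_1) = O(\sqrt{r}e^{-r/160})$ by Lemma \ref{l:tail}(ii).

Now take $\gamma$ as above. By Lemma \ref{l:rigid}(ii), $\bar\gamma$ moves at least $n/2-2$ elements, so we can fix at least $n/7$ disjoint pairs of the form $(x,\bar\gamma x)$. Suppose $|\bar\gamma B \sm B| \leqs 3$ and $X$ is an $(r-3)$-subset of $B$. If $x \in X$ and $\bar\gamma x \notin X$, then $\bar\gamma x$ lies in $(\bar\gamma B \sm B) \cup (B \sm X)$, which has at most $6$ elements. So Lemma \ref{l:tail}(i) gives $\theta(\E_2) = O(LK^2\sqrt{r}e^{-r/56})$. Therefore $\theta(\E) \leqs 1/K$ for $r \geqs r_0$, and Lemma \ref{l:entropy} applies.
\end{proof}

\subsection{Counting symmetric pairs}

\begin{proof}[Proof of Theorem \ref{t:all}]
The chirotopes in Lemma \ref{l:heavy} occur in at most $|W|N^{1/2} \leqs N/n$ symmetric pairs. Let $P$ be the number of remaining pairs $(\chi,\tau)$. For each of these, a maximal family of disjoint heavy sets covers fewer than $2L$ elements and meets every heavy set. So $\{v,\bar\tau v\}$ is heavy for fewer than $4L \leqs n/4$ elements $v$. Also, $\bar\tau$ moves at least $n/2$ elements by Lemma \ref{l:rigid}(ii). Hence there are at least $nP/4$ triples $(\chi,\tau,v)$ such that $\bar\tau v \ne v$ and $\{v,\bar\tau v\}$ is not heavy.

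Given such a triple, set $a = \bar\tau v$ and $b = \bar\tau^{-1}v$. Slide $v$ towards $(a,b)$, or towards $a$ if $a = b$, to obtain $\chi' \in \U(n,r)$. We count the triples that lead to a given $\chi'$.

By (S3) and Lemma \ref{l:shadow}(iii), there are at most $t(\chi')$ choices for $a$, then $2$ for $v$, and then $3$ for $b$ (including $b=a$). Now $\tau$ restricts to a signed isomorphism from $\chi' \sm \{b,v\}$ to $\chi' \sm \{v,a\}$. The latter is equal to $\chi \sm \{v,a\}$, so it has fewer than $2K$ automorphisms. Allowing for the signs of $\tau(b)$ and $\tau(v)$, there are at most $8K$ choices for $\tau$, and the sign of $\tau$ is visible in its restriction.

These choices determine $\chi$. Indeed, $\chi$ agrees with $\chi'$ on the $r$-sets that avoid $v$ or contain both $a$ and $b$. For any other $r$-set $B$, one of $\bar\tau B$ and $\bar\tau^{-1}B$ avoids $v$. By Lemma \ref{l:few2}, we conclude that
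\[
nP/4 \leqs 48K\sum_{\chi' \in \U(n,r)}t(\chi') = O(Nnr^{-1/2}\log r).
\]
This proves \eqref{e:large} and hence the theorem.
\end{proof}

\section{Proof of Theorem \ref{t:real}}\label{s:real}

Fix $r \geqs 3$ and allow constants to depend on $r$. In a realisation, a sliding element can be stopped anywhere along its line, so we have no need for shadows. First we exclude large groups. The set $D$ in the next proof is a universal set in the sense of Alon, Bukh and Sudakov \cite{ABS}.

\begin{lem}\label{l:big}
There is a constant $K$ such that, for large $n$, at most $n^{3n/2}$ chirotopes $\chi \in \R(n,r)$ satisfy $|\Aut(\chi)|>K$.
\end{lem}

\begin{proof}
Set $\rho = 1/(8r^2)$, let $L$ be a large constant and put $K = 2L^L$. If $|\Aut(\chi)|>K$, then by Sylow's theorem $\Aut(\chi)/\{\pm 1\}$ has a subgroup $H$ such that either $|H|$ is a prime greater than $L$, or $L<|H| \leqs L^2$. By Lemma \ref{l:rigid}(ii), all but at most $rL^2$ elements of $E$ lie in regular $H$-orbits.

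Choose $D \subseteq H$ by including each element independently with probability $\rho$. An $r$-subset of $H$ has at least $|H|/r^2$ pairwise disjoint left translates. So the probability that some $r$-subset has no translate in $D$ is at most $|H|^r\exp(-\rho^r|H|/r^2)$, which is less than $1/2$ for large $L$. By Markov's inequality, we can therefore choose $D$ so that $|D| \leqs 2\rho|H|$ and $D$ contains a translate of every $r$-subset.

Let $A$ be the union of the non-regular orbits and the sets $Dx$, where $x$ runs over representatives of the regular orbits. Then $|A| \leqs 2\rho n+O(1)$ and every $r$-subset of $E$ has an $H$-image in $A$. So $\chi$ is determined by $A$, its restriction to $A$, and the preimage $\widetilde{H}$ of $H$ in $W$ together with the signs of its elements.

There are at most $|W|n^{O(1)}$ choices for $\widetilde{H}$ and these signs. This is clear when $H$ is cyclic. When $|H| \leqs L^2$, there are boundedly many possibilities for $\widetilde{H}$ as an abstract group with a distinguished central involution. Its action on $\pm E$ is then determined, up to conjugacy in $W$, by the multiplicities of boundedly many transitive actions. By \eqref{e:real}, the number of choices for $\chi$ is at most
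\[
2^n|W|n^{O(1)}n^{(2\rho(r-1)^2+o(1))n} \leqs n^{(5/4+o(1))n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:real}]
Set $d = r-1$ and $N = |\R(n,r)| = n^{(d^2+o(1))n}$. By Lemmas \ref{l:rigid}(i) and \ref{l:big}, we may discard the symmetric pairs with $|\Aut(\chi)|>K$. Let $P$ be the number of remaining pairs. They give at least $(n-r)P$ triples $(\chi,\tau,a)$ in which the $\bar\tau$-orbit $O$ of $a$ satisfies $2 \leqs |O| \leqs K$.

\medskip
\noindent \emph{Case 1. $|\Aut(\chi \sm O)|>K$}
\medskip

There are $n^{O(1)}$ choices for $(O,a)$ and at most $n^{3n/2}$ for $\chi \sm O$. By Lemma \ref{l:rigid}(i), there are then $n^{O(1)}$ choices for $\tau$. Finally, $\chi/a$ is realisable and uniform of rank $r-1$. By Lemma \ref{l:recover} and \eqref{e:real}, the number of triples is at most
\[
n^{((d-1)^2+3/2+o(1))n} \leqs n^{-n}N.
\]

\medskip
\noindent \emph{Case 2. $|\Aut(\chi \sm O)| \leqs K$}
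\medskip

Fix $\ell = |O|$. Since $\chi$ is uniform, it is realised by vectors $x_e \in \mathbb{R}^r$ whose coordinates are algebraically independent. For each $v \in O \sm \{a\}$, replace $x_v$ by $x_v+\lambda_vx_a$. For generic $\lambda_v$, this gives $\chi' \in \R(n,r)$ with $\chi' \sm O = \chi \sm O$ and $\chi'/a = \chi/a$.

For a $d$-subset $B$ of $E \sm O$, the sign $\chi'(v,B)$ changes as $\lambda_v$ passes through
\[
-\det(x_v,x_B)/\det(x_a,x_B).
\]
This rational function depends on each $x_e$ with $e \in B$, so different sets $B$ give different values. Hence each triple produces at least $\binom{n-\ell}{d}^{\ell-1}$ different chirotopes $\chi'$.

Conversely, given $\chi'$ there are at most $n^{\ell}$ choices for $(O,a)$ and then at most $2^{\ell}\ell!K$ for $\tau$. These determine $\chi$ by Lemma \ref{l:recover}. Since $\ell \geqs 2$, the number of triples is
\[
O(n^{\ell-d(\ell-1)}N) = O(n^{2-d}N).
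\]

Summing over $\ell \leqs K$ and combining the two cases, we get $P = O(n^{1-d}N)$. This completes the proof of Theorem \ref{t:real}.
\end{proof}

\end{document}
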